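\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\lapl}{\triangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{On the Dangerous Operators in Three-Dimensional Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Galilean invariant scalar operators of canonical dimension eight in the
stochastic Navier--Stokes model are renormalized at one loop for arbitrary
space dimension $d$. This family contains the square of the energy
dissipation, and its mixing problem was previously treated only for $d=2$
and $d\to\infty$. In three dimensions the essential part of the mixing
matrix has order seven. To first order in $\epsilon$ it has exactly one
dangerous basis operator, with critical dimension $8-4.596\,\epsilon$, equal
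to $-1.19$ at the physical value $\epsilon=2$. For large $d$ the square of
the dissipation is degenerate with three other operators. The four
corrections of order $\epsilon/d$ are found, and two of them have negative
real part.
\end{abstract}

\maketitle

In fully developed turbulence the moments of the longitudinal velocity
increment depend on the integral scale $L$ even deep inside the inertial
range,
\begin{equation}\label{SF}
 S_n(r)\simeq C_n(\bar\varepsilon r)^{n/3}(r/L)^{q_n},
\end{equation}
where $\bar\varepsilon$ is the mean dissipation rate. The
Kolmogorov--Obukhov theory requires $q_n=0$, whereas the measured exponents
are negative for $n>3$~\cite{Frisch}. Their derivation from the equations of
motion remains an open problem.

Such exponents have been calculated for the Kraichnan model of passive
advection, first from zero modes~\cite{zero} and then by the renormalization
group (RG) and the operator product expansion (OPE)~\cite{AAV98}. The OPE
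represents the dependence on $L$ as a sum of powers $(r/L)^\Delta$, where
$\Delta$ runs over the critical dimensions of composite operators. Anomalous
scaling therefore requires operators with $\Delta<0$, which are called
dangerous. For the velocity structure functions they must be Galilean
invariant scalars~\cite{book}.

In the stochastic Navier--Stokes (SNS) model the search for them is impeded
by mixing. The families of canonical dimension $2$, $4$ and $6$ were examined
in~\cite{low}. The lowest critical dimension found there belongs to the
dissipation $\Phi_d$ and is zero at the physical value $\epsilon=2$ of the RG
parameter. The family of dimension $8$, which contains $\Phi_d^2$, was
considered by Antonov, Borisenok and Girina~\cite{ABG}, who did not obtain
the full matrix. Runov~\cite{Runov} calculated it for $d=2$ and found a
dangerous operator with $\Delta\approx8-5.92\,\epsilon$. He also showed that
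$\Delta[\Phi_d^2]=8-4\epsilon$ at $d=\infty$. Later work solved the analogous
mixing problem for a passive vector field~\cite{vector}. For the SNS model
the case of general $d$ was recorded as unsolved in~\cite{AAGKK,vector}, and
Ref.~\cite{AAGKK} asked whether the correction of order $\epsilon/d$ makes
the dimensions of the powers of $\Phi_d$ negative.

In this letter we calculate the one-loop matrix of the family of dimension
$8$ for every $d$. It gives an invariant dangerous operator in three
dimensions, which to our knowledge is the first one found there, and it
answers the question of~\cite{AAGKK} for $\Phi_d^2$. We combine the standard
background field method with the equations of rapid distortion
theory~\cite{BP}. The whole matrix is then fixed by two simple flows, a
uniform gradient and a plane wave in a uniform strain.

The model is
\begin{equation}\label{NS}
 \nabla_tv=\nu\lapl v-\partial p+f,\qquad \partial_iv_i=0,\qquad
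 \nabla_t=\partial_t+v_i\partial_i ,
\end{equation}
where $f$ is Gaussian, white in time, and has a spectrum proportional to
$g\nu^3k^{4-d-2\epsilon}P$. Here $P=1-nn^T$ and $n=k/|k|$. We use the
following standard results~\cite{book}. With the angular factor absorbed in
$g$, the anomalous dimension of the viscosity is
$\gamma_\nu=g(d-1)/[4(d+2)]+O(g^2)$, and $\gamma_\nu=2\epsilon/3$ at the
fixed point. The critical dimensions of a family are the eigenvalues of
$d_F-\gamma_\nu d_F^\omega+\gamma_F$. The canonical dimension $d_F$ counts
$v$ and $\partial$ as $1$ and $\partial_t$ as $2$. The frequency dimension
$d_F^\omega$ is the number of factors $v$ and $\partial_t$, and $\gamma_F$ is
the matrix of anomalous dimensions.

Let $F_2$ be the part of $F[v+u]$ quadratic in $u$. The one-loop correction
to $F$ is the mean of $F_2$ over the solution of
\begin{equation}\label{lin}
 \partial_tu+(v\partial)u+(u\partial)v+\partial\pi=\lapl u+f,
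 \qquad \partial_iu_i=0,
\end{equation}
in an arbitrary solenoidal background $v$. We have put $\nu=1$. We also put
$\epsilon=0$ and normalize the force spectrum to $2k^{4-d}P$. For a loop
integrand, let $\res$ be the average over $n$ of its part of degree $-d$ in
$k$. It vanishes on total derivatives in $k$, so the loop momentum may be
shifted. From now on angular brackets mean
\begin{equation}
 \av{\cdots}=\kappa\res(\cdots),\qquad \kappa=2(d+2)/(d-1).
\end{equation}
The logarithmic divergence of the loop is then
$\gamma_\nu\av{F_2}\ln\Lambda$, where $\Lambda$ is the cutoff. Hence
\begin{equation}\label{H}
 \Delta=8-\tfrac23\,\epsilon\,\eta+O(\epsilon^2),\qquad
 HF\equiv d_F^\omega F+\av{F_2},
\end{equation}
where $\eta$ is an eigenvalue of $H$. In this approximation an operator is
dangerous at $\epsilon=2$ when $\operatorname{Re}\eta>6$.

Let us list the operators. Write $A_{ij}=\partial_jv_i=S_{ij}+\Omega_{ij}$,
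with $S$ symmetric and $\Omega$ antisymmetric, and denote $\nabla_t$ by a
dot. Galilean invariance, with time-dependent boosts included, allows only
$A$ and its derivatives $\partial$ and $\nabla_t$. We put
\begin{equation}
\begin{gathered}
 \tau=\tr S^2,\qquad N=(\tr A^2)^2,\qquad B=\Omega S-S\Omega,\qquad
 R=\dot S-B,\\
 \Pi=\lapl S-\dot S-S^2-\Omega^2,\qquad
 \cE=\dot\Omega+S\Omega+\Omega S-\lapl\Omega .
\end{gathered}
\end{equation}
By Eq.~(\ref{NS}), $\Pi$ is the pressure Hessian and $\cE$ vanishes, up to
gradients of the force.

Three classes of operators are closed under renormalization and can be
factored out. The first consists of total derivatives. The second consists of
operators containing the response field, which could generate the others only
through a closed loop of retarded lines. The third consists of the operators
$\tr\cE G$, where $G$ is $\cE$, $\lapl\Omega$ or $S\Omega+\Omega S$. To see
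that it is closed, note that Eq.~(\ref{c}) below gives
$\av{u_iu_j}=-2S_{ij}$. Thus $H(\nabla_tv-\lapl v)=2(\nabla_tv-\lapl v)$, so
that $H\cE=2\cE$ and $H\Pi=2\Pi$. The linear variation of $\cE$ is a gradient
of $f$. Its contraction with $f$, or with $u$ at the same time, is $k^{4-d}P$
times a polynomial in $k$ and has no residue. Therefore
$H\tr\cE G=\tr\cE(2G+HG)$. We write $\simeq$ for equality modulo these
classes.

The vertex function of a cubic operator with five space derivatives, with
momenta $p_a$ and polarizations $e_a$, is a sum over permutations of
$(e_1e_2)(e_3p_1)(p_1^2-p_2^2)[c_1(p_1^2+p_2^2)+c_2p_3^2]$. The other
possible structure, $(e_1p_2)(e_2p_3)(e_3p_1)$, would need a totally
antisymmetric linear function of the $p_a^2$, and there is none. Every such
operator is thus a combination of
\begin{equation}
 y_1=S_{ij}\,\partial_i\partial_lv_m\,\partial_j\partial_lv_m,\qquad
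 y_2=S_{ij}\,\lapl v_i\,\lapl v_j .
\end{equation}
The coefficients can be read off from the test flow
\begin{equation}\label{test}
 v=\Sigma x+2e\cos(qx),\qquad (eq)=0,\quad e^2=1,\quad
 \Sigma q=\alpha q,\quad e\Sigma e=\alpha+\beta ,
\end{equation}
where $\Sigma$ is symmetric and traceless. Take one half of the spatial mean,
to second order in the wave and first order in $\Sigma$. Then $y_1$ gives
$\alpha q^4$, $y_2$ gives $(\alpha+\beta)q^4$, and $(\partial\lapl v)^2$
gives $q^6$.

Modulo total derivatives the family has six operators of type $A^4$, two of
type $\dot AAA$ and one of type $\dot A\dot A$, together with $y_1$, $y_2$
and $(\partial\lapl v)^2$. This makes twelve, in agreement
with~\cite{ABG,Runov}. Removing the three operators $\tr\cE G$ leaves nine,
for which we choose
\begin{equation}\label{basis}
\begin{aligned}
 \Phi_1&=\tau^2, & \Phi_2&=\tau\tr\Omega^2, & \Phi_3&=(\tr\Omega^2)^2,\\
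 \Phi_4&=\tr S^4, & \Phi_5&=\tr S^2\Omega^2, & \Phi_6&=\tr S\Omega S\Omega,\\
 \Phi_7&=\tr\Pi B, & \Phi_8&=y_1+y_2, & \Phi_9&=(\partial_i\lapl v_j)^2 .
\end{aligned}
\end{equation}
Here $\Phi_d^2=4\Phi_1$ and $N=\Phi_1+2\Phi_2+\Phi_3$.

All other operators reduce to these. Integration by parts, with
$\tr\Pi=-\tr A^2$, and the test flow give
\begin{equation}\label{red1}
\begin{gathered}
 \tr A^4\simeq-\tr\Pi A^2\simeq\tfrac12N,\qquad \tr\Pi^2\simeq N,\qquad
 \tr\Pi\lapl S\simeq\tr\Omega^2\lapl S\simeq0,\qquad
 \tr(\lapl S)^2\simeq\tfrac12\Phi_9,\\
 \tr(S\Omega+\Omega S)\lapl\Omega\simeq-\tr S^2\lapl S\simeq\tfrac12\Phi_8,
 \qquad \tr B\lapl S\simeq\tfrac12(y_2-y_1).
\end{gathered}
\end{equation}
The time derivatives of $(\lapl v)^2$, $\tr S^3$ and $\tr S\Omega^2$ give
\begin{equation}\label{red2}
\begin{gathered}
 y_1\simeq-\Phi_8-\Phi_9,\qquad y_2\simeq2\Phi_8+\Phi_9,\qquad
 \tr RS^2\simeq0,\\
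 \tr\Pi S^2\simeq-\Phi_4-\Phi_5-\tfrac12\Phi_8,\qquad
 \tr R\Omega^2\simeq2\Phi_5+2\Phi_6-\tfrac12\Phi_8 .
\end{gathered}
\end{equation}
Substituting $R=\lapl S-\Pi-S^2-\Omega^2-B$ and using
$\tr B^2=2\Phi_6-2\Phi_5$, we get
\begin{equation}\label{red3}
\begin{gathered}
 \tr RB\simeq2\Phi_5-2\Phi_6-\Phi_7+\tfrac32\Phi_8+\Phi_9,\qquad
 \tr R\lapl S\simeq-\Phi_8-\tfrac12\Phi_9,\\
 \tr R\Pi\simeq-\tfrac12N-\Phi_7,\qquad
 \tr R^2\simeq\tfrac12N-4\Phi_5+2\Phi_7-2\Phi_8-\tfrac32\Phi_9 .
\end{gathered}
\end{equation}

We turn to the loop. The terms that contain no space derivatives of $A$ will
be marked by the superscript $0$. They are found from the flow $v=A(t)x$, in
which wave vectors obey $\dot k=-A^Tk$. The equal-time spectrum $c(k)$ of $u$
satisfies
\begin{equation}
 (2k^2+\cD)c=2k^{4-d}P,\qquad \cD c=P\dot cP+\hat Ac+c\hat A^T .
\end{equation}
Here $\hat M=PMP$, and the dot is the full time derivative along the motion
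of $k$. With $\sigma=nSn$ and $s=PSn$ one has
\[
 (k^2)^{\textstyle\cdot}=-2\sigma k^2,\qquad P\dot PP=0,\qquad
 \dot\sigma=nRn-2s^2,\qquad
 P(\hat S)^{\textstyle\cdot}P=\hat R+2ss^T+[\hat\Omega,\hat S].
\]
Two iterations give
\begin{equation}\label{c}
\begin{gathered}
 c=k^{2-d}\Bigl\{P-\frac{(d-2)\sigma P+2\hat S}{2k^2}+\frac{Z}{4k^4}
 +\dots\Bigr\},\\
 Z=(d-2)\bigl[nRn-2nS^2n+(d+2)\sigma^2\bigr]P
 +P\bigl[2R+4S^2+4(d-1)\sigma S\bigr]P+4[\hat\Omega,\hat S].
\end{gathered}
\end{equation}
For $a_{ij}=\partial_ju_i$ it follows that
$\av{a_{ij}a_{lm}}^0=\frac14\kappa\,\overline{Z_{il}n_jn_m}$, where the bar
is the average over $n$. The average of $2r$ factors $n$ is the sum of their
pairings divided by $d(d+2)\cdots(d+2r-2)$.

The rest of $\av{aa}$ is linear in $v$ and has three space derivatives. In
the flow~(\ref{test}) the cross spectrum of the modes $K=k+q$ and $k$ is
$-i\Gamma$, where
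\begin{equation}\label{Gamma}
\begin{gathered}
 (D+\cD)\Gamma=Vc(k)-c(K)V',\qquad D=K^2+k^2,\qquad h=(ek),\\
 V=P_K(h+eq^T)P_k=\bigl[h+(e-2hK/K^2)q^T\bigr]P_k,\qquad
 V'=P_K(h-qe^T)P_k ,
\end{gathered}
\end{equation}
and $\cD\Gamma=P_K\dot\Gamma P_k+P_K\Sigma\Gamma+\Gamma\Sigma P_k$. At
$\Sigma=0$ we expand $-iK_jk_mV_{il}k^{2-d}/D$ to order $q^3$, average over
$n$, and add the term with the two factors $a$ exchanged. The result is
\begin{equation}\label{T1}
\begin{aligned}
 \av{a_{ij}a_{lm}}-\av{a_{ij}a_{lm}}^0=\lambda\bigl[&
 b_1\partial_j\partial_l\partial_mv_i+b_2\partial_i\partial_l\partial_mv_j
 +\lapl(b_3\delta_{il}A_{jm}+b_4\delta_{jm}A_{il}+b_5\delta_{im}A_{lj}\\
 &+b_6\delta_{im}A_{jl}+b_6\delta_{ij}A_{ml}+b_7\delta_{ij}A_{lm})
 +(ij\leftrightarrow lm)\bigr],
\end{aligned}
\end{equation}
where $\lambda=1/[d(d-1)(d+4)(d+6)]$ and
\begin{gather*}
 b_1=-d^3+2d-24,\qquad b_2=-2d^3-4d^2+18d,\qquad
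 b_3=-\tfrac12(d^3+5d^2+16d-48),\\
 b_4=-\tfrac12(d^3+3d^2+16d+24),\qquad b_5=d^2-8d+6,\qquad
 b_6=3d^2+2d-6,\qquad b_7=2d^2+2d+30 .
\end{gather*}

We need the contractions
\[
\begin{gathered}
 X=\av{aa^T},\qquad Y=\av{a^Ta},\qquad I=\av{\tr SaSa^T},\\
 J_1=\av{(S_{ij}a_{ij})^2},\qquad
 J_2=\av{S_{ij}a_{ij}\,\Omega_{lm}a_{lm}},\qquad
 J_3=\av{(\Omega_{ij}a_{ij})^2}.
\end{gathered}
\]
Equations~(\ref{c}) and (\ref{T1}), with the reductions
(\ref{red1})--(\ref{red2}), yield
\begin{equation}\label{blocks}
\begin{aligned}
 X&=R+\frac{2(d-2)(d+1)}{d(d-1)}B
   +\frac{2(d^2-d-4)S^2+8\tau-(d^2-d+4)\lapl S}{(d-1)(d+4)},\\
 Y&=\frac{d-3}{d-1}R+\frac{2d(d^2-3d-8)S^2+4(3d+2)\tau
   -(d^3+3d^2-12d-8)\lapl S}{d(d-1)(d+4)},\\
 I^0&\simeq\lambda\bigl[4(d^3+6d^2+13d-12)\Phi_1-8d(7d+12)\Phi_4\bigr],\\
 J_1^0&\simeq\lambda\bigl[(72-12d-14d^2)\Phi_1+4d(2d^2+3d+6)\Phi_4\bigr],\\
 J_2^0&\simeq\frac{\tr RB}{d(d-1)}+\frac{\tr B^2}{d}
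   +\lambda(d+6)\bigl[2(d+2)\Phi_2+4d\,\Phi_5\bigr],\\
 J_3&\simeq-\frac{2\tr R\Omega^2}{d-1}-\frac4d\Phi_6
   +\lambda(d+6)\bigl[2(d-2)\Phi_2-4(d^2+2d+4)\Phi_5\bigr],\\
 I&\simeq I^0-\lambda\bigl[(d+6)(3d^2-5d+8)\Phi_8+\chi\Phi_9\bigr],\\
 J_1&\simeq J_1^0-\lambda\bigl[2(d+6)(d-1)(d-3)\Phi_8+\chi\Phi_9\bigr],\\
 J_2&\simeq J_2^0+\tfrac12\lambda(d+6)
   \bigl[(d^2+3d-24)\Phi_8+(d^2-16)\Phi_9\bigr],
\end{aligned}
\end{equation}
with $\chi=3d^3+4d^2-20d+24$. The matrices $X^0$ and $Y^0$ are $X$ and $Y$
without the term $\lapl S$. The remaining contractions are
\begin{gather*}
 \av{a^2}=-\frac{d-2}{d(d-1)}\lapl A,\qquad
 \av{\tr SaSa}\simeq J_1-\frac{\Phi_8}{d(d-1)},\qquad
 \av{\tr Sa\Omega a}\simeq-J_2+\frac{\Phi_8}{2d(d-1)},\\
 \av{\tr\Omega a\Omega a}\simeq J_3,\qquad
 \av{\tr\Omega a\Omega a^T}\simeq0 .
\end{gather*}
Expanding the quartic operators to second order in $a$ now gives six rows of
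the matrix:
\begin{equation}\label{rows16}
\begin{aligned}
 H\Phi_1&\simeq6\Phi_1+4J_1,\qquad
 H\Phi_2\simeq5\Phi_2-\Phi_1-4J_2,\qquad
 H\Phi_3\simeq4\Phi_3-2\Phi_2+4J_3,\\
 H\Phi_4&\simeq4\Phi_4+\tr S^2(X+Y)+J_1+I+\frac{d-3}{d(d-1)}\Phi_8,\\
 H\Phi_5&\simeq4\Phi_5+\tfrac14\tr\bigl[(\Omega^2-S^2)(X+Y)-B(X-Y)\bigr]
   -J_2+\frac{\Phi_8}{2d(d-1)},\\
 H\Phi_6&\simeq4\Phi_6+\tfrac12\bigl[J_1+J_3-I+\tr B(X-Y)\bigr]
   -\frac{\Phi_8}{2d}.
\end{aligned}
\end{equation}

The next two rows come from the pressure. By
Eqs.~(\ref{red1})--(\ref{red2}),
\begin{equation}\label{P78}
 \Phi_7=\tfrac12\tr\Pi(AA^T-A^TA),\qquad
 \Phi_8\simeq\tfrac12N-2\Phi_4-2\Phi_5-\tfrac12\tr\Pi(AA^T+A^TA).
\end{equation}
Apart from a gradient of $f$, which has no residue, the linear variation of
$\Pi$ is $\partial_i\partial_j\pi$, where $\lapl\pi=-2\tr Aa$. Since
$H\Pi=2\Pi$,
\[
 (H-4)\tr\Pi AA^T=\tr\Pi X+C_1,\qquad (H-4)\tr\Pi A^TA=\tr\Pi Y+C_2 ,
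\]
where $C_1$ and $C_2$ are the contractions of $\partial_i\partial_j\pi$ with
the linear variations of $AA^T$ and $A^TA$. In a uniform gradient
$\partial\partial\pi=-2i\,nn^T(kAu)$, which gives $C_1^0=0$ and
$C_2^0\simeq4J_3-4J_1^0$. In the flow~(\ref{test}) the strain can stand in
the spectrum $c(k)$ or in either of the two variations. The sum of these
terms is
\begin{equation}\label{Cint}
\begin{aligned}
 C_1&:\quad\kappa\res\frac{4h(qk)}{K^2}
   \bigl[K\Sigma\Gamma q-h\,qc(k)q\bigr],\\
 C_2&:\quad\kappa\res\Bigl\{\frac{4(qK)(kK)}{K^2}
   \bigl[K\Sigma\Gamma e-h\,qc(k)e\bigr]+4h\,K\Sigma\Gamma q\Bigr\},
\end{aligned}
\end{equation}
with $\Gamma$ taken at $\Sigma=0$.

To evaluate such residues put $|k|=1$, so that $K^2=1+2\mu q+q^2$ with $\mu$
the cosine between $k$ and $q$. In the term with $c(K)$ take $K$ as the
integration variable instead. Define $\tilde\Sigma=\Sigma-\alpha$,
$\xi=n\tilde\Sigma n$ and $\zeta=e\tilde\Sigma n$. The pairing rule gives
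\begin{equation}\label{avg}
\begin{gathered}
 \overline{\varphi}=[\varphi]_0,\quad
 \overline{h^2\varphi}=[\varphi]_2,\quad
 \overline{h\zeta\varphi}=\beta[\varphi]_2,\quad
 \overline{\xi\varphi}=-d\alpha[\varphi]_2,\quad
 \overline{h^2\xi\varphi}=(2\beta-d\alpha)[\varphi]_4,\\
 [\mu^{2j}]_r=\frac{(2j-1)!!}{d(d+2)\cdots(d+2j+r-2)},
\end{gathered}
\end{equation}
for any even polynomial $\varphi(\mu)$. The results are translated into
operators by $q^6\to\Phi_9$, $\alpha q^4\to-\Phi_8-\Phi_9$ and
$\beta q^4\to3\Phi_8+2\Phi_9$.

In the two integrands~(\ref{Cint}), the coefficients of $q^6$ at $\Sigma=0$
are $\mp16h^2\mu^2(1-\mu^2)(1-2\mu^2)$, respectively. The coefficients of
$q^4$ linear in $\Sigma$ are
\begin{align*}
 C_1&:\ -(6h\zeta+4d\alpha h^2)\mu^2(1-\mu^2)
   +4h^2\xi\bigl[(d-9)\mu^4-(d-5)\mu^2\bigr],\\
 C_2&:\ 4d\alpha h^2\mu^2(1-\mu^2)+\xi\mu^2-h\zeta(34\mu^4-38\mu^2+4)
   +h^2\xi\bigl[(156-4d)\mu^4+(4d-124)\mu^2+9\bigr].
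\end{align*}
Averaging them, we find
\begin{equation}\label{C}
\begin{aligned}
 C_1&\simeq-4\lambda(d+1)\bigl[3(d+6)\Phi_8+4(d+3)\Phi_9\bigr],\\
 C_2&\simeq4J_3-4J_1^0+4\lambda\bigl[(d^3+4d^2+36d-12)\Phi_9
   -(d+6)(d^2-10d+3)\Phi_8\bigr].
\end{aligned}
\end{equation}
Equations~(\ref{rows16}) and (\ref{P78}) then give
\begin{equation}\label{rows78}
\begin{aligned}
 H\Phi_7\simeq{}&4\Phi_7+\tfrac12\tr\Pi(X-Y)+\tfrac12(C_1-C_2),\\
 H\Phi_8\simeq{}&\Bigl[4-\frac{2d-5}{d(d-1)}\Bigr]\Phi_8
   -\tfrac12\tr(2S^2-R+\lapl S)(X+Y)+\tr BX\\
  &-2I-2J_2+2J_3-\tfrac12(C_1+C_2).
\end{aligned}
\end{equation}

The last row is $H\Phi_9=2\Phi_9+\kappa\res\tr k^6c$. We avoid further
iterations of $c$ by using the adjoint equation. Modulo a total time
derivative, the adjoint of $\cD$ under $\res\tr$ is
$\cD^\dagger Q=-P\dot QP+\hat A^TQ+Q\hat A$. The solution of
$(2k^2+\cD^\dagger)Q=k^6P$ is
\begin{equation}\label{Q}
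\begin{gathered}
 Q=\tfrac12k^4P-\tfrac12k^2(2\sigma P+\hat S)+\tfrac14\tilde Z+\dots,\\
 \tilde Z=\bigl[n(4S^2-2R)n\bigr]P+P(2S^2-R+6\sigma S)P-4ss^T
 -2[\hat\Omega,\hat S].
\end{gathered}
\end{equation}
In a uniform gradient the loop therefore equals
$\frac18\kappa\,\overline{\tr\tilde ZZ}$. Each term of $\tilde Z$ reproduces
contractions already listed in Eq.~(\ref{blocks}).

In the flow~(\ref{test}) the wave changes the diagonal spectrum at second
order, with a source linear in $\Gamma$. Pairing this source with $Q$ gives
$\kappa\res\tr\Xi^T\Gamma$, where $\Xi=Q(K)V-V'Q(k)$. The two terms on the
right of Eq.~(\ref{Gamma}) contribute equally, by the exchange
$k\leftrightarrow-K$. We let the background wave evolve as
$\dot q=-\alpha q$, $\dot e=(\tilde\Sigma+2\alpha-\beta)e$. This keeps
$q^4e^2$ constant, so the total derivative $\nabla_t(\lapl v)^2$ does not
contribute. Differentiation of the projectors gives, at $|k|=1$,
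\[
 \cD\frac{k^{2-d}V}{D}=\frac UD,\qquad
 U=\bigl[(d+3)\alpha-\beta+(d-2+4/D)\xi\bigr]V
 +2P_K\tilde\Sigma(h+eq^T)P_k .
\]
To first order in $\Sigma$ the loop is thus
\begin{equation}\label{wint}
 2\kappa\res\tr\Xi^T\bigl[Vc(k)/D-U/D^2\bigr].
\end{equation}
Four times the coefficient of $q^6$ in the trace, at $\Sigma=0$, is
\[
 h^2\bigl(-2\mu^6+38\mu^4-\tfrac{73}2\mu^2+\tfrac92\bigr)
 +(1-\mu^2)\bigl(\mu^4-\tfrac32\mu^2+\tfrac14\bigr).
\]
Minus four times the coefficient of $q^4$ linear in $\Sigma$ is
\begin{align*}
 &\alpha h^2\bigl[(12-7d-2d^2)\mu^4+(3d^2+22d+24)\mu^2
   -\tfrac12(d^2+11d+12)\bigr]\\
 &+h^2\xi\bigl[(54-13d-2d^2)\mu^4+(3d^2+25d-26)\mu^2
   -\tfrac12(d^2+10d-13)\bigr]\\
 &+\beta h^2\bigl[2d\mu^4-(3d+7)\mu^2+\tfrac12(d+3)\bigr]
   +h\zeta(52\mu^4-32\mu^2+2)+\xi\bigl(\mu^4+\tfrac32\mu^2\bigr)\\
 &+(1-\mu^2)\bigl[\alpha\bigl(\tfrac54d+3-\tfrac92\mu^2\bigr)
   +\beta\bigl(1-\tfrac32\mu^2\bigr)+\xi\bigl(\tfrac54d-3\bigr)\bigr].
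\end{align*}
Applying Eq.~(\ref{avg}) and adding the uniform part, we obtain
\begin{equation}\label{row9}
\begin{aligned}
 H\Phi_9\simeq{}&2\Phi_9+\tr(2S^2-R)Y^0+\tfrac12\tr(2S^2-R-2B)X^0
   +3I^0-2J_1^0+2J_2^0\\
 &+\lambda\bigl[(d+6)(3d^3+4d^2+34d-162)\Phi_8
   +\tfrac14(15d^4+119d^3+222d^2-260d-1968)\Phi_9\bigr].
\end{aligned}
\end{equation}
Equations~(\ref{rows16}), (\ref{rows78}) and (\ref{row9}), with the
entries~(\ref{blocks}), (\ref{C}) and the reductions
(\ref{red1})--(\ref{red3}), give the whole matrix for arbitrary $d$.

The calculation admits several checks. The tensors obtained from
Eqs.~(\ref{c}) and (\ref{T1}) are traceless in each factor $a$. They give
$\tr X=\tr Y=2\tau$, which is the known exact result
$\Delta[\Phi_d]=4-2\epsilon$. A stronger check is to renormalize $y_2$
directly. One uses Eq.~(\ref{wint}) with
$2\Xi=(q^2-K^2)V+K^2(1-q^2)V'+K^2P_K\Sigma V-V'\Sigma P_k$ and finds
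\begin{align*}
 Hy_2\simeq{}&3y_2-\tfrac12\tr(2S^2-R-2B)X^0-I^0+2J_1^0-2J_2^0\\
 &+\lambda\bigl[(d+6)(3d^3+14d^2-56d+6)\Phi_8
   +\tfrac14(7d^4+83d^3+134d^2-932d-240)\Phi_9\bigr].
\end{align*}
This equals $2H\Phi_8+H\Phi_9$ identically in $d$, as Eq.~(\ref{red2})
requires. The identity ties together the quartic, pressure and viscous rows,
which were obtained from different integrands.

Let us now set $d=3$. The Cayley--Hamilton theorem gives $\Phi_4=\Phi_1/2$
and $\Phi_6=\Phi_2/2-2\Phi_5$, and the rows~(\ref{rows16}) respect these
relations. The seven remaining operators are independent. Indeed, the types
listed before Eq.~(\ref{basis}) have different lowest vertex functions. The
test flow separates $y_1$ from $y_2$. With time-dependent strain and wave
amplitude it also separates $\tr\dot SB$ from $\tr\dot S\Omega^2$, which are
proportional to $\beta$ and $2\alpha+\beta$. No combination of the four
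quartic invariants is a total derivative~\cite{Siggia}. So there are ten
independent operators before the three $\tr\cE G$ are removed.

In the order $\Phi_1,\Phi_2,\Phi_3,\Phi_5,\Phi_7,\Phi_8,\Phi_9$, with
$H\Phi_i\simeq\sum_jH_{ij}\Phi_j$, the matrix is
\begin{equation}\label{H3}
 H=\frac1{252}
 \begin{pmatrix}
 1800&0&0&0&0&0&-216\\
 -252&852&0&720&168&-180&-84\\
 0&-2136&1008&2880&0&504&0\\
 -75&42&0&1134&105&-135&-54\\
 51&750&-63&-1620&1050&-702&-340\\
 -141&-162&63&360&-84&972&48\\
 285&162&-63&-360&84&90&970
 \end{pmatrix}.
\end{equation}
Its characteristic equation in the variable $x=\eta-4$ is
\begin{equation}\label{char}
\begin{aligned}
 388962x^7&-1126755x^6-287826x^5+1063741x^4\\
 &-1313546x^3+1756744x^2+558264x-168528=0 .
\end{aligned}
\end{equation}
The left side is negative at $x=2.89$ and positive at $x=2.90$. Hence there
is a real eigenvalue $\eta>6$, namely $\eta\approx6.8947$. Its basis operator
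and critical dimension are
\begin{gather}
 \Phi_*\approx\Phi_1-0.131\Phi_2+0.027\Phi_3+0.220\Phi_5-0.032\Phi_7
 +0.007\Phi_8-0.268\Phi_9,\\
 \Delta_*\approx8-4.596\,\epsilon .\label{main}
\end{gather}
This is the main result. The dimension changes sign at $\epsilon\approx1.74$
and equals $-1.19$ at $\epsilon=2$. For the other six operators the
coefficient $4.596$ is replaced by
\[
 3.498,\qquad 2.797,\qquad 2.775\pm0.696\,i,\qquad 2.399,\qquad 1.756,
\]
so none of them is dangerous. The first component of the left eigenvector for
$\eta\approx6.8947$ is nonzero. Thus $\Phi_*$ is the leading term in the
decomposition of $\Phi_d^2$ into basis operators.

The case $d=2$ allows a comparison with~\cite{Runov}. An additional local
noise term has to be included there. At one loop it enters $\gamma_\nu$ and
the operator counterterms only through the sum of the two
couplings~\cite{HN}, so Eq.~(\ref{H}) is unchanged. Now $\Phi_8\simeq0$,
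$\Phi_4=\Phi_1/2$ and $\Phi_5=-\Phi_6=\Phi_2/2$. With
$\Psi=\Phi_7-\Phi_2/2+\Phi_3/4$ our rows close on three operators:
\begin{equation}
 H\Phi_1\simeq9\Phi_1-\Phi_9,\qquad
 H\Phi_9\simeq\Phi_1+\tfrac3{16}\Phi_9+\Psi,\qquad
 H\Psi\simeq\tfrac32\Phi_1-3\Phi_9+2\Psi .
\end{equation}
The diagonal element $9$ reproduces the contribution $8-6\epsilon$ reported
in~\cite{Runov}. The eigenvalues satisfy
$16\eta^3-179\eta^2+385\eta-494=0$, which gives
$\Delta\approx8-5.911\,\epsilon$, against the published $8-5.92\,\epsilon$.
The matrix is not printed in~\cite{Runov}, and we could not locate the source
of the difference in the last digit.

At $d=\infty$ the rows become
\begin{gather*}
 H\Phi_1\simeq6\Phi_1,\qquad H\Phi_2\simeq5\Phi_2-\Phi_1,\qquad
 HN\simeq4N,\qquad H\Phi_4\simeq8\Phi_4+\Phi_8,\\
 H\Phi_5\simeq7\Phi_5-\Phi_4-\tfrac12\Phi_8,\qquad
 H\Phi_6\simeq6\Phi_6-2\Phi_5,\qquad H\Phi_7\simeq5\Phi_7,\\
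 H\Phi_8\simeq4(\Phi_8-\Phi_4-\Phi_5)+\tfrac12N,\qquad
 H\Phi_9\simeq6(\Phi_9+\Phi_4+\Phi_5)-\Phi_7+3\Phi_8-\tfrac34N .
\end{gather*}
The first of them is the result $\Delta[\Phi_d^2]=8-4\epsilon$
of~\cite{Runov}. The full spectrum is $8,6,6,6,6,5,5,5,4$, and the eigenvalue
$6$ has four independent eigenvectors: $\Phi_1$ and
\[
\begin{gathered}
 G_1=\Phi_4+\Phi_5+\tfrac14\Phi_8+\tfrac1{16}N,\qquad
 G_2=\Phi_6-\Phi_4-\tfrac12\Phi_8-\tfrac18N,\\
 G_3=\Phi_9+6\Phi_4+6\Phi_5-\Phi_7+3\Phi_8+\tfrac38N .
\end{gathered}
\]
The $1/d$ correction must therefore be found by degenerate perturbation
theory. The spectral projection onto this eigenspace sends
$\Phi_1,\dots,\Phi_9$ to
$\Phi_1$, $-\Phi_1$, $\Phi_1$, $2G_1$, $0$, $G_2$, $0$, $-4G_1$, $G_3$.
Projecting the coefficient of $1/d$ in our rows gives, in the basis
$\Phi_1,G_1,G_2,G_3$,
\begin{equation}
 \begin{pmatrix}
 0&96&0&-12\\ 2&35&-6&-15/2\\ -2&-46&2&8\\ 12&184&-54&-41
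 \end{pmatrix}.
\end{equation}
Consequently the four dimensions are
\begin{equation}\label{larged}
 \Delta=8-4\epsilon-\frac{2\epsilon z}{3d}+O(\epsilon/d^2,\epsilon^2),
 \qquad z^4+4z^3+41z^2+1520z+3600=0 ,
\end{equation}
with $z\approx-2.52$, $-10.62$ and $4.57\pm10.65\,i$. This answers the
question of~\cite{AAGKK} for the square of the dissipation. At $\epsilon=2$
the correction gives two of the four dimensions a negative real part,
approximately $-6.1/d$. None of the four belongs to $\Phi_d^2$ alone, because
its mixing with the $G_i$ remains finite as $d\to\infty$.

Runov~\cite{Runov} passed from one dangerous operator to infinitely many by a
moment inequality. That argument does not involve $d$, so Eq.~(\ref{main})
makes it available in three dimensions, under the same assumptions. Suppose
that Eq.~(\ref{SF}) holds with each $q_n$ equal to the lowest dimension in
the OPE, and that $\Phi_*$ contributes to some even $S_n$. Since $S_n^{1/n}$
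is nondecreasing over even $n$, the ratio $q_n/n$ is nonincreasing. One
negative exponent then forces $q_n\to-\infty$, which requires infinitely many
dangerous operators. This conclusion is conditional: we have calculated
neither the OPE coefficients nor the dimensions in the higher families.

Like the two-dimensional result that they extend, Eqs.~(\ref{main})
and~(\ref{larged}) are first-order results, and their use at $\epsilon=2$ is
an extrapolation. The value $1.19$ is well above the measured intermittency
exponent of the dissipation, about $0.25$~\cite{SK}. A recent five-loop
calculation at $d=\infty$ also suggests that the perturbative fixed point may
not continue smoothly to $\epsilon=2$~\cite{five}. What is established here
is the complete first-order spectrum of the family of $\Phi_d^2$ in three
dimensions, and the presence of a dangerous operator in it at this order. The
natural next step is the two-loop correction to Eq.~(\ref{main}), for which
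the same seven operators suffice.

\end{document}
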